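\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ep}{\epsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Sharp differentiability threshold for drift-diffusion equations]
{On the sharp differentiability threshold and the endpoint nonuniqueness
for the drift-diffusion equation with L\'evy-type diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of the drift-diffusion equation with a general
L\'evy-type diffusion are differentiable when the modulus of continuity of the
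drift satisfies a Dini condition. For a class of operators containing all
nondegenerate stable ones, this condition is also necessary. For diffusion of
order $\alpha\in(0,1]$ and a large drift of the endpoint regularity
$C^{1-\alpha}$, we show that the vanishing viscosity solution need not be
unique. The same construction disproves weak uniqueness for the associated
stochastic equation, with an autonomous drift when $d\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

The object of this paper is the Cauchy problem
\begin{equation}\label{DD}
\partial_t\theta+u\cdot\nabla\theta+\LL\theta=f\quad\text{in }(0,T]\times\R^d,
\qquad \theta(0)=\theta_0,
\end{equation}
with a given drift $u$ and force $f$. The diffusion operator is
\[
\LL\theta(x)=\int\big(\theta(x)-\theta(x+y)+y\cdot\nabla\theta(x)1_{|y|\le1}\big)\nu(\mathrm dy)
+\int\big(\theta(x)-\theta(x+y)\big)\mu(\mathrm dy).
\]
Here $\nu\ge0$ is a L\'evy measure, so that $\int\min\{1,|y|^2\}\nu(\mathrm dy)<\infty$,
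and $\mu$ is a finite signed measure. We write $\LL_\nu$ for the first integral.
We measure the strength of the diffusion at scale $r$ by
\begin{equation}\label{m}
m(r):=\inf_{|e|=1}\frac1{r^2}\int_{\{|y|^2\le r|e\cdot y|\}}(e\cdot y)^2\,\nu(\mathrm dy).
\end{equation}
The domain of integration is the union of two balls of diameter $r$ which touch
at the origin. Our structural assumption is that, for some $c_*,\beta>0$,
\begin{equation}\label{ND}
m(r)\ge c_*r^{-\beta},\qquad 0<r\le1.
\end{equation}

Condition \eqref{ND} requires no symmetry, density or upper bound. It holds
when $\nu$ dominates a nondegenerate $\beta$-stable measure near the origin,
and also for atomic measures such as
$\sum_{k\ge0}\sum_{i\le d}2^{k\beta}\delta_{2^{-k}e_i}$ with $\beta<2$.
Xue and Ye \cite{XY} studied symmetric kernels $K$ which are integrable on
$\{|y|>1\}$ and obey
\begin{equation}\label{K}
c^{-1}|y|^{-d-\alpha+\sigma}\le K(y)\le c|y|^{-d-\alpha},
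\qquad 0<|y|\le1,\quad 0\le\sigma<\alpha\le1.
\end{equation}
Splitting $K$ at $|y|=1$ puts their operators in our class, with
$\beta=\alpha-\sigma$.

For $\LL=|D|^\alpha$ with $\alpha\le1$, Silvestre \cite{S1} obtained
$C^{1,\gamma}$ estimates when $u,f\in L^\infty_tC^{1-\alpha+\gamma}_x$ and
$0<\gamma<\alpha$. Under \eqref{K}, Xue and Ye proved $C^{1,\gamma}$ regularity
for $u,f\in L^\infty_tC^\delta_x$ and $0<\gamma<\delta+\alpha-\sigma-1$,
provided that $K\ge0$ or $\operatorname{div}u=0$. Schauder and Besov estimates
for stable-type operators were later established in \cite{CMP,CZZ}. The closest
result to ours is due to Li and Zhao \cite{LZ}, who prove the $C^{\alpha+\delta}$
estimate for every nondegenerate $\alpha$-stable operator with $\alpha<1$ and
$1-\alpha<\delta<1$. They also indicate an extension to measures lying between
two $\alpha$-stable ones. For operators of order one, Dini drifts were treated
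by Dong, Jin and Zhang \cite{DJZ}.

When $\delta<1-\alpha$, solutions may lose continuity \cite{SVZ}, and uniqueness
in law may fail for the associated stochastic equation \cite{TTW}. At the
endpoint $\delta=1-\alpha$, solutions are H\"older continuous for drifts of any
size \cite{S2}. Zhao \cite{Z} proved uniqueness in law at the endpoint when the
H\"older seminorm of the drift is small. He asked whether it can fail for some
drift in $C^{1-\alpha}(\R^d)$; see \cite[Section 1]{Z}. The endpoint problem is
also listed as open in \cite{CZ}.

A \emph{modulus} is a continuous concave nondecreasing function $\omega$ on
$[0,\infty)$ which vanishes only at $0$. We put
$[g]_\omega=\sup_{x\ne x'}|g(x)-g(x')|/\omega(|x-x'|)$. Following \cite{XY},
but with a smooth cutoff, let $\theta^\ep$, $0<\ep\le1$, solve
\begin{equation}\label{app}
\partial_t\theta^\ep+u_\ep\cdot\nabla\theta^\ep+\LL\theta^\ep-\ep\Delta\theta^\ep=f_\ep,
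\qquad\theta^\ep(0)=\theta_{0,\ep},
\end{equation}
where $u_\ep=\phi_\ep*u$, $f_\ep=\phi_\ep*(\psi(\ep\,\cdot)f)$ and
$\theta_{0,\ep}=\phi_\ep*(\psi(\ep\,\cdot)\theta_0)$. Here
$\phi_\ep=\ep^{-d}\phi(\cdot/\ep)$, the function $\phi\in C_c^\infty(B_1)$ is a
radial probability density, and $\psi\in C_c^\infty(\R^d;[0,1])$ equals $1$ on
$B_1$. A \emph{vanishing viscosity solution} is a locally uniform limit of
$\theta^\ep$ on $[0,T]\times\R^d$ along some sequence $\ep\to0$.

We begin with a sufficient condition for differentiability. The operators
$\Delta_j$ are the Littlewood--Paley blocks.

\begin{theorem}\label{thm1}
Assume \eqref{ND}, and let $\omega$ be a modulus such that
\begin{equation}\label{Dini}
\int_0^1\frac{\omega(r)}{r^2m(r)}\dd r<\infty.
\end{equation}
Let $u,f$ be Borel functions with $\sup_t(|u(t,0)|+[u(t)]_\omega)<\infty$ and
\[
\NN:=\|\theta_0\|_\infty+\sup_t\big(\|f(t)\|_\infty+[f(t)]_\omega\big)<\infty.
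\]
Suppose that $\theta_0\in C_0(\R^d)$, or that $u$ is bounded and $\theta_0$ is
uniformly continuous. Then the whole family $\theta^\ep$ converges to a solution
$\theta$ of \eqref{DD}, and $\nabla\theta$ is continuous on $(0,T]\times\R^d$.
For $0<t\le T$ and $j\ge0$,
\begin{equation}\label{main}
\|\nabla\theta(t)\|_\infty\le C\NN t^{-1/\beta},\qquad
\|\Delta_j\theta(t)\|_\infty\le C\NN t^{-1-1/\beta}\,\frac{\omega(2^{-j})}{m(2^{-j})},
\end{equation}
where $C$ depends only on $T,d,\LL,\beta,\omega$ and $\sup_t[u(t)]_\omega$.
In particular, if $\omega(r)=r^\delta$ and $1<\beta+\delta<2$, then
$\theta(t)\in C^{1,\beta+\delta-1}(\R^d)$.
\end{theorem}

The next theorem is a converse. For a unit vector $e$, set
\[
h_e(r)=\int\min\{1,(e\cdot y)^2/r^2\}\,\nu(\mathrm dy),
\]
so that $m\le h_e$.

\begin{theorem}\label{thm2}
Let $\mu=0$ and assume \eqref{ND}. Suppose that for some unit vector $e$,
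\begin{equation}\label{comp}
h_e(r)\le C\,m(r),\qquad 0<r\le1.
\end{equation}
Let $\omega$ be a modulus for which \eqref{Dini} fails, and let $T>0$, $f=0$.
Then there exist $\theta_0\in C_b^\infty(\R^d)$ and a bounded drift with
$\sup_t[u(t)]_\omega\le1$, divergence-free if $d\ge2$, such that $\theta^\ep$
converges to a function $\theta$ with
\[
\lim_{z\to0}\frac{\theta(T,ze)-\theta(T,0)}{z}=+\infty .
\]
\end{theorem}

Thus \eqref{Dini} is necessary and sufficient for every operator with $\mu=0$
satisfying \eqref{ND} and \eqref{comp}. At the endpoint, differentiability
therefore fails for arbitrarily small drifts. For large drifts we show that
uniqueness fails too.

\begin{theorem}\label{thm3}
Let $d\ge1$, $\alpha\in(0,1]$, $\mu=0$ and $f=0$. Let $\nu$ be symmetric, with
\begin{equation}\label{up}
\int\min\{1,|y|^2/r^2\}\,\nu(\mathrm dy)\le C_0r^{-\alpha},\qquad0<r\le1.
\end{equation}
For every sufficiently small $T>0$ there exist $\theta_0\in C_c^\infty(\R^d)$
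and a bounded drift, smooth in $x$ for each $t$ and satisfying
\begin{equation}\label{crit}
|u(t,x)-u(t,x')|\le U|x-x'|^{1-\alpha}
\end{equation}
for some $U<\infty$, such that
\[
\liminf_{\ep\to0}\theta^\ep(T,x)\le-\tfrac12,\qquad
\limsup_{\ep\to0}\theta^\ep(T,x)\ge\tfrac12\qquad\text{for all }|x|\le1.
\]
If also $\nu(\mathrm dy)\ge c|y|^{-d-\alpha}1_{|y|\le1}\mathrm dy$, then
\eqref{DD} has a continuum of distinct vanishing viscosity solutions, all of
them H\"older continuous in $x$.
\end{theorem}

\begin{theorem}\label{thm4}
Let $\alpha\in(0,1]$, let $\nu$ be symmetric and satisfy \eqref{up}, and let $Z$
be the L\'evy process with generator $-\LL_\nu$. If $d\ge2$, there are $T>0$ and
a bounded Borel field $V:\R^d\to\R^d$, belonging to $C^{1-\alpha}(\R^d)$ when
$\alpha<1$, such that
\[
\mathrm dX_t=V(X_t)\dd t+\mathrm dZ_t,\qquad X_0=0,
\]
has two strong solutions on $[0,T]$ with different laws. If $d=1$, the same
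holds with a bounded time-dependent drift satisfying \eqref{crit}.
\end{theorem}

Theorem \ref{thm4} answers Zhao's question in every dimension $d\ge2$. For
$\alpha=1$ it shows that Cauchy noise does not give uniqueness in law for all
bounded measurable drifts.

The proof of Theorem \ref{thm1} uses time-weighted Littlewood--Paley estimates,
as in \cite{XY}. The frequency localized maximum principle goes back to Wang and
Zhang \cite{WZ}. Li and Zhao \cite{LZ} adapted it to singular stable measures by
cutting each annulus into cones, and the commutator bound below also appears in
their paper for H\"older moduli. We cut the annulus into small balls and work
with complex-valued pieces. This gives a maximum principle with an absolute
constant for every L\'evy measure (Lemma \ref{MP}).

For Theorems \ref{thm3} and \ref{thm4} we build a self-similar drift which
amplifies a displacement from one scale to the next and tolerates one error at
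each scale. The error correction is in the spirit of von Neumann's reliable
circuits \cite{vN}, and the conclusion is an analogue of Nadirashvili's example
for second order operators \cite{N}. Lack of selection is known for transport
equations with no fixed diffusion \cite{AV,CCS}. Multiscale drifts were used in
\cite{HR} to disprove pathwise uniqueness for Brownian noise, in a regime where
uniqueness in law holds.

\begin{remark}[Examples]
Under \eqref{K}, Theorem \ref{thm1} reaches the exponent
$\gamma=\delta+\alpha-\sigma-1$ excluded in \cite{XY}, and it needs neither
$K\ge0$ nor $\operatorname{div}u=0$. Condition \eqref{comp} holds for all
nondegenerate stable measures and for $\sum_i|D_i|^{\alpha_i}$ with
$0<\alpha_i<2$. It also holds for nonnegative kernels comparable near the origin
to $|y|^{-d-\alpha}\log^{-a}(2/|y|)$, where $0<\alpha\le1$ and $a\ge0$. For
these kernels, a modulus equal to $r^{1-\alpha}\log^{-q}(1/r)$ near $0$
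guarantees differentiability if and only if $q>1+a$.
\end{remark}

\begin{remark}[Cases not covered]
We prove the necessity of \eqref{Dini} only under \eqref{comp}. The drifts in
Theorems \ref{thm3} and \ref{thm4} are not divergence-free. We do not decide
uniqueness in law for autonomous endpoint drifts in dimension one.
\end{remark}

Section 2 fixes the tools. Theorem \ref{thm1} is proved in Section 3,
Theorem \ref{thm2} in Section 4, and Theorems \ref{thm3} and \ref{thm4} in
Section 5. The letters $c,C$ denote positive constants independent of $\ep$, and
$\|\cdot\|_\infty$ is the supremum norm in $x$.

\section{Preliminaries}

Let $\mathrm{Id}=\Delta_{-1}+\sum_{j\ge0}\Delta_j$ be the usual decomposition
\cite{BCD}, where $\Delta_j=\varphi(2^{-j}D)$ and $\varphi$ is supported in
$\{3/4\le|\xi|\le8/3\}$. Write $\varphi$ as a finite sum of smooth functions
$\varphi_l$, each supported in a ball of radius $1/4$ centered in this annulus.
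The operator $\Delta_{j,l}=\varphi_l(2^{-j}D)$ is convolution with
$k_{j,l}=2^{jd}k_l(2^j\cdot)$, where $k_l$ is a complex Schwartz function of mean
zero. We use Bernstein's inequality in its classical sharp form: if $g$ is
bounded with spectrum in $\overline B_R$, then
$\|\partial_e^ng\|_\infty\le R^n\|g\|_\infty$ for every unit vector $e$.

Let $Z$ be the L\'evy process with generator $-\LL_\nu$, and let $W$ be an
independent Brownian motion. Put $Z^\ep=Z+\sqrt{2\ep}\,W$ for $\ep\ge0$. Let $v$
be a Borel field with $v(\cdot,0)$ and $\nabla v$ bounded. Given $(t,x)$, let $X$
be the pathwise solution of
\begin{equation}\label{char}
X_s=x-\int_{T-t}^sv(T-s',X_{s'})\dd s'+Z^\ep_s-Z^\ep_{T-t},\qquad T-t\le s\le T.
\end{equation}
Suppose that $g$ is locally Lipschitz, that $g$ and all its $x$-derivatives are
bounded, and that $F=\partial_tg+v\cdot\nabla g+\LL_\nu g-\ep\Delta g$ is
bounded. It\^o's formula gives
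\begin{equation}\label{FK}
g(t,x)=\E\Big[g(t_0,X_{T-t_0})+\int_{T-t}^{T-t_0}F(T-s,X_s)\dd s\Big],
\qquad0\le t_0\le t.
\end{equation}
If $\LL_\nu$ is replaced by $\LL$ in the definition of $F$, then \eqref{FK} and
Gr\"onwall's inequality yield
\begin{equation}\label{max}
\|g(t)\|_\infty\le e^{2\|\mu\|T}\Big(\|g(t_0)\|_\infty+\int_{t_0}^t\|F(s)\|_\infty\dd s\Big).
\end{equation}

For $v=u_\ep$ the flow \eqref{char} is smooth in $x$, with bounded derivatives.
Formula \eqref{FK}, with Picard iteration for the $\mu$-term, then constructs
$\theta^\ep$. This function has the regularity required above, and it tends to
$0$ as $|x|\to\infty$, uniformly in $t$. For almost every $t$ it satisfies
\eqref{app} at every $x$. We shall differentiate in time certain positive suprema
which are attained on a compact set. Such a supremum is locally Lipschitz, and
for almost every $t$ its derivative is the time derivative at a maximum point.

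\section{Proof of Theorem \ref{thm1}}

\subsection{Auxiliary lemma}

\begin{lemma}\label{MP}
Let $g:\R^d\to\mathbb C$ be bounded, with spectrum in the closed ball of center
$\xi_0$ and radius $1/(4r)$, where $3/4\le r|\xi_0|\le8/3$. If
$|g(x_0)|=\|g\|_\infty$, then
\[
\re\big(\overline{g(x_0)}\,\LL_\nu g(x_0)\big)\ge\tfrac1{72}\,m(r)\|g\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and $g(0)=\|g\|_\infty=1$. Since $\re g$ is maximal at
$0$, we have $\nabla g(0)=i\xi$ with $\xi\in\R^d$. Bernstein's inequality for
$e^{-i\xi_0\cdot y}g$ gives $|\xi-\xi_0|\le1/(4r)$, and hence
$1/2\le r|\xi|\le3$. The function $e^{-i\xi\cdot y}g$ has spectrum in
$\overline B_{1/(2r)}$, equals $1$ at the origin, and has zero gradient there.
By Taylor's formula,
\[
|g(y)-e^{i\xi\cdot y}|\le\frac{|y|^2}{8r^2}.
\]
Put $e=\xi/|\xi|$, and suppose that $|y|^2\le r|e\cdot y|$. Then $|y|\le r$ and
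$|\xi\cdot y|\le3<\pi$, so
\[
|1-g(y)|\ge\frac2\pi|\xi\cdot y|-\frac{|y|^2}{8r^2}
\ge\Big(\frac1\pi-\frac18\Big)\frac{|e\cdot y|}{r}\ge\frac{|e\cdot y|}{6r}.
\]
Because $|g|\le1$, we have $1-\re g\ge\frac12|1-g|^2$ everywhere. Also
$y\cdot\nabla g(0)$ is imaginary. Therefore
$\re\LL_\nu g(0)=\int(1-\re g)\dd\nu\ge m(r)/72$.
\end{proof}

\subsection{A priori estimates}

Here $\theta=\theta^\ep$. Write $\omega_j=\omega(2^{-j})$, $m_j=m(2^{-j})$ and
$a_j=2^j\omega_j/m_j$. The function $r^2m(r)$ is nondecreasing and $\omega$ is
concave, so the integral in \eqref{Dini} over $[2^{-j-1},2^{-j}]$ is at least
$a_j/4$. Thus $\sum_ja_j<\infty$. We also have
$[u_\ep]_\omega\le[u]_\omega$ and $[f_\ep]_\omega\le C\NN$, and \eqref{max} gives
$\|\theta(t)\|_\infty\le C\NN$.

\medskip
\textbf{Step 1:} the estimate of one block.
The function $g=\Delta_{j,l}\theta$ satisfies
\[
\partial_tg+u_\ep\cdot\nabla g+\LL g-\ep\Delta g
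=\Delta_{j,l}f_\ep+\int k_{j,l}(y)\big(u_\ep(x)-u_\ep(x-y)\big)\cdot\nabla\theta(x-y)\dd y .
\]
Since $\omega(|y|)\le\omega_j(1+2^j|y|)$ and $\int k_l=0$, the right side is
bounded by $C\omega_j(\NN+\|\nabla\theta\|_\infty)$. At a maximum point of $|g|$
we have $\re(\bar g\nabla g)=0$ and $\re(\bar g\Delta g)\le0$. Lemma \ref{MP} gives
\[
\frac{\mathrm d}{\mathrm dt}\|g\|_\infty+\Big(\frac{m_j}{72}-2\|\mu\|\Big)\|g\|_\infty
\le C\omega_j(\NN+\|\nabla\theta\|_\infty).
\]
By \eqref{ND}, the bracket on the left is at least $m_j/100$ for all $j$ beyond
some $J_0$. Let $G(t)=\sup_{t\le t'\le T}\|\nabla\theta(t')\|_\infty$, which is
bounded for fixed $\ep$. Integrate from $t/2$ and sum over $l$. For $j\ge J_0$
and $t\le t'\le T$ we obtain
\begin{equation}\label{block}
\|\Delta_j\theta(t')\|_\infty\le C\NN e^{-m_jt/200}
+C\frac{\omega_j}{m_j}\big(\NN+G(t/2)\big).
\end{equation}

\textbf{Step 2:} the estimate of the gradient.
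By \eqref{ND}, $\sum_j2^je^{-m_jt/200}\le Ct^{-1/\beta}$. Thus, for any
$J\ge J_0$ and with $C$ independent of $J$,
\[
G(t)\le C2^J\NN+C\NN t^{-1/\beta}+C\Big(\sum_{j\ge J}a_j\Big)\big(\NN+G(t/2)\big).
\]
Fix $J$ so large that $C\sum_{j\ge J}a_j\le2^{-1-1/\beta}$. Then
\[
t^{1/\beta}G(t)\le C\NN+\tfrac12(t/2)^{1/\beta}G(t/2).
\]
Taking the supremum over $t$ proves the first bound in \eqref{main}.

\medskip
\textbf{Step 3:} the continuity of the gradient.
By \eqref{ND} and the inequality $\omega_j\ge2^{-j}\omega(1)$,
\[
e^{-m_jt/200}\le C(m_jt)^{-1-1/\beta}\le Ct^{-1-1/\beta}\omega_j/m_j .
\]
Together with \eqref{block} and Step 2, this gives the second bound in
\eqref{main} for $j\ge J_0$. For $j<J_0$ it follows from the bound on
$\|\theta\|_\infty$. Consequently
\begin{equation}\label{mod}
|\nabla\theta(t,x)-\nabla\theta(t,x')|\le C\NN t^{-1-1/\beta}
\Big(|x-x'|+\sum_{j\ge0}a_j\min\{1,2^j|x-x'|\}\Big),
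\end{equation}
and the right side tends to $0$ with $|x-x'|$. If $\omega(r)=r^\delta$, then
\eqref{main} places $\theta(t)$ in $B^{\beta+\delta}_{\infty,\infty}$, which is
the last assertion of the theorem.

\subsection{Existence and uniqueness}

Approximate $\theta_0$ uniformly by a function $g\in C_c^\infty$, or by
$g\in C_b^\infty$ if $u$ is bounded. Applying \eqref{max} to
$\theta^\ep-\phi_\ep*(\psi(\ep\,\cdot)g)$ gives
\begin{equation}\label{trace}
\|\theta^\ep(t)-\theta_{0,\ep}\|_\infty\le C\|\theta_0-g\|_\infty+C_gt .
\end{equation}
For fixed $\eta>0$, the equation bounds the time derivatives of
$\phi_\eta*\theta^\ep$ and $\phi_\eta*\nabla\theta^\ep$ on compact subsets of
$(0,T]\times\R^d$, uniformly in $\ep$. With \eqref{main}, \eqref{mod} and
\eqref{trace}, this shows that every sequence $\ep\to0$ has a subsequence along
which $\theta^\ep$ converges locally uniformly on $[0,T]\times\R^d$ and
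$\nabla\theta^\ep$ converges locally uniformly for $t>0$. The limit $\theta$
solves \eqref{DD} in distributions, has a continuous gradient for $t>0$, and
satisfies \eqref{main}. By \eqref{trace},
$\|\theta(t)-\theta_0\|_\infty\to0$ as $t\to0$.

Let $w$ be the difference of two such solutions, and let $t_0>0$. On $[t_0,T]$,
\[
(\partial_t+u_\eta\cdot\nabla+\LL)(\phi_\eta*w)
=u_\eta\cdot(\phi_\eta*\nabla w)-\phi_\eta*(u\cdot\nabla w)=O(\omega(\eta)).
\]
Apply \eqref{max}, let $\eta\to0$, and then let $t_0\to0$. We find $w=0$, so the
whole family $\theta^\ep$ converges. \qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Construction of the drift}

After a rotation we may take $e=e_1$. Write $h=h_e$. This function is locally
Lipschitz and decreases strictly from $\infty$ to $0$. For almost every $r$,
\[
-h'(r)=2r^{-3}\int_{|y_1|\le r}y_1^2\,\nu(\mathrm dy)\ge 2m(r)/r .
\]
Define $\rho(s)$ by $s\,h(\rho(s))=1/64$. Since $r^2h(r)$ is nondecreasing, so is
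$\rho(s)/\sqrt s$. Split $Z^1_s$ into the compensated jumps with
$|y_1|\le\rho(s)$, the remaining jumps, and a deterministic term $q(s)$, which is
Borel in $s$. Chebyshev's inequality gives
\begin{equation}\label{conc}
\PP\big(|Z^1_s-q(s)|>\rho(s)/4\big)\le16\,s\,h(\rho(s))=1/4 .
\end{equation}

Put $L_0(s)=\omega(2\rho(s))/(2\rho(s))$ and $L(s)=\min\{L_0(s),1/(8s)\}$.
The substitution $r=\rho(s)$, condition \eqref{comp} and the failure of
\eqref{Dini} give, for integrals near the origin,
\[
\int_0L_0(s)\dd s\ge\frac1{128}\int_0\frac{\omega(r)}r\,\frac{-h'(r)}{h(r)^2}\dd r
\ge\frac1{64}\int_0\frac{\omega(r)m(r)}{r^2h(r)^2}\dd r=\infty .
\]
We claim that also $\int_0^TL=\infty$. This is clear if $L=L_0$ near $0$.
Otherwise $L_0(s_n)\ge1/(8s_n)$ along a sequence $s_n\to0$. Since $L_0$ is
nonincreasing, we then have $\int_{s_n/2}^{s_n}L\ge1/16$ for each $n$, which
proves the claim.

Define
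\[
v(s,z)=L(s)\max\big\{-\rho(s),\min\{z-q(s),\rho(s)\}\big\},\qquad
u(t,x)=-v(T-t,x_1)\,e_k,
\]
where $k=1$ if $d=1$ and $k=2$ otherwise, and $v(0,\cdot)=0$. The function $v$ is
bounded and nondecreasing in $z$. By concavity of $\omega$,
\[
|v(s,z)-v(s,z')|\le L(s)\min\{|z-z'|,2\rho(s)\}\le\omega(|z-z'|).
\]
For $d\ge2$ the drift is a shear flow, so it is divergence-free. Moreover,
\begin{equation}\label{small}
\int_0^s\|v(s')\|_\infty\dd s'\le\frac18\int_0^s\frac{\rho(s')}{s'}\dd s'\le\frac{\rho(s)}4 .
\end{equation}

\subsection{The vanishing viscosity limit}

Consider \eqref{char} with drift $u$ and $\ep=0$. It has at most one solution for
each path of $Z$. This is clear if $k=2$ or $t<T$. If $k=1$ and $t=T$, the
difference $D$ of two solutions satisfies $|D(s)|\le\rho(s)/2\le C\sqrt s$ by
\eqref{small}. It also satisfies $|D(s')|\le|D(s)|(s'/s)^{1/8}$ for $s<s'$.
Letting $s\to0$ gives $D=0$.

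Let $(\ep_n,t_n,x_n)\to(0,t,x)$. The drift integrals of the corresponding
regularized characteristics are uniformly Lipschitz in time. Almost surely, $Z$
is continuous at $T-t$, and then each of their limit points solves the limiting
equation. Thus these characteristics converge. By \eqref{FK}, for any
$\theta_0\in C_b^\infty$ the family $\theta^\ep$ converges locally uniformly to
$\theta(t,x)=\E\,\theta_0(X_T)$.

\subsection{Loss of differentiability}

Take $t=T$, and let $X^z$ start at $ze_1$, with $|z|\le1$. Choose $R$ and an event
$\Omega_0$ of probability at least $3/4$ on which $|X^z_T|\le R$ for all such
$z$. Let $\theta_0(x)=g(x_k)$, where $g\in C_b^\infty(\R)$ is nondecreasing and
$g'=1$ on $[-R,R]$. For $z\ne0$ put
\[
Q_z(s)=\frac{v(s,X^{z,1}_s)-v(s,X^{0,1}_s)}{X^{z,1}_s-X^{0,1}_s}\ge0 .
\]
The denominator has the sign of $z$ and modulus at least $|z|$. The quotient
$(X^{z,k}_T-X^{0,k}_T)/z$ equals $\exp\int_0^TQ_z$ if $k=1$, and $\int_0^TQ_z$ if
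$k=2$. In both cases it is at least $\int_0^TQ_z$.

Suppose that $\rho(s)\ge2|z|$ and $|Z_s^1-q(s)|\le\rho(s)/4$. By \eqref{small},
both $X^{z,1}_s$ and $X^{0,1}_s$ lie within $\rho(s)$ of $q(s)$, so
$Q_z(s)=L(s)$. Using \eqref{conc}, we conclude that
\[
\frac{\theta(T,ze_1)-\theta(T,0)}z\ge\int_0^T\E\big[1_{\Omega_0}Q_z(s)\big]\dd s
\ge\frac12\int_0^TL(s)1_{\{\rho(s)\ge2|z|\}}\dd s .
\]
The right side tends to $+\infty$ as $z\to0$. \qed

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}

\subsection{Construction of the drift}

Fix an integer $q\ge2/\alpha$. For an integer $N\ge20$, put
\[
\lambda=N^q,\qquad\kappa=\frac N{2\lambda},\qquad\eta=\frac\kappa4,\qquad
A=4\log\frac1\eta,\qquad p=N^{-2}.
\]
Since $A=O(\log N)$, we can fix $N$ so large that
\begin{equation}\label{N}
8NA\le\lambda,\qquad2\exp\Big(-\frac{(N/8-1)^2}{2NA^2}\Big)\le\frac p2 .
\end{equation}
Take $\chi\in C_c^\infty((1/4,3/4))$ with $0\le\chi\le3$ and $\int\chi=1$. Then
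fix $\delta_0>0$ with
\begin{equation}\label{delta}
8\lambda\delta_0\le1,\qquad16N\|\chi'\|_\infty\delta_0\le1,\qquad4e^{2A}\delta_0\le\eta .
\end{equation}
The scales are $r_k=\lambda^{-k}$, $\tau_k=r_k^\alpha$ and $\ell_k=\tau_k/(4N)$.
Note that $r_k\le\tau_k$, $\tau_{k+1}\le\ell_k$ and $N\kappa\le1/2$.

We define intervals called \emph{blocks} and \emph{gates}. The only block of
level $0$ is $[0,1]$. In a block $[a,a+\tau_k]$ of level $k$, mark the points
\[
a_0=a+\tau_k/4,\qquad a_{2i-1}=a_{2i-2}+\tau_{k+1},\qquad a_{2i}=a_{2i-1}+\ell_k
\qquad(1\le i\le N).
\]
Then $a_{2N}\le a+3\tau_k/4$. The interval $[a_{2i-2},a_{2i-1}]$ is a block of
level $k+1$, and $[a_{2i-1},a_{2i}]$ is a gate of level $k$ and index $i$. Gates
have disjoint interiors, and there are $N^{k+1}$ gates of level $k$.

Given amplitudes $c_k\in[-1,1]$ and signs $s_k\in\{-1,0,1\}$, define
$b=b^{c,s}:\R^2\to\R$ as follows. For $y$ in the gate above, set
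\begin{equation}\label{b}
b(y,x)=c_k\frac{Ar_k}{\pi\ell_k}\,\chi\Big(\frac{y-a_{2i-1}}{\ell_k}\Big)
\sin\pi\Big(\frac x{r_k}-z_{k,i}\Big),\qquad z_{k,i}=i(1-s_k\kappa).
\end{equation}
For $y$ outside all gates, set $b=0$. We record four properties.

\begin{enumerate}
\item[(B1)] On a block of level $k$ we have $|b|\le4NAr_k^{1-\alpha}$. Over a
gate of level $k$ we have $\int\|b(y,\cdot)\|_\infty\dd y\le Ar_k/\pi$.
\item[(B2)] For a block of level $k$, the function $b(y,\cdot)$ vanishes when
$y\in[a-\tau_k/4,a_0]\cup[a_{2N},a+5\tau_k/4]$, and also when
$|y-a_i|\le\tau_{k+1}/4$ for some $i$.
\item[(B3)] $|b(y,x)-b(y',x')|\le C|(y,x)-(y',x')|^{1-\alpha}$.
\item[(B4)] $-b^{c,s}(y,-x)=b^{c,-s}(y,x)$.
\end{enumerate}

Properties (B1) and (B4) are read off from \eqref{b}. Property (B2) holds because
each block and each gate carries drift only in its middle half. For (B3), each
term \eqref{b}, extended by zero, is $O(r_k^{1-\alpha})$. Its gradient is
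$O(r_k^{-\alpha}+r_k^{1-2\alpha})=O(r_k^{-\alpha})$. The terms therefore obey
(B3) uniformly, and at most one of them is nonzero at any point.

\subsection{Auxiliary lemmas}

In this subsection we assume $\sup_k|c_k|/\tau_k<\infty$, so that $b$ is
Lipschitz in $x$. Let $\zeta=(\zeta^1,\zeta^2)$ be a L\'evy process in $\R^2$,
and consider the Markov process
\begin{equation}\label{XY}
Y_t=y+t+\zeta^2_t,\qquad X_t=x+\int_0^tb(Y_{t'},X_{t'})\dd t'+\zeta^1_t .
\end{equation}
The variable $Y$ acts as a clock. Define
\[
E_k=\Big\{\sup_{t\le\tau_k}|\zeta_t|\le\delta_0r_k\Big\},\qquad
P_k(v)=\sup\PP\big(X_{\tau_k}-x<vr_k\big).
\]
The supremum is over all $x\in\R$, all blocks $[a,a+\tau_k]$ of level $k$, and
all $y$ with $|y-a|\le\tau_k/8$. For such a block and such $y$ we write
$t_i=a_i-y\in(0,\tau_k)$. Thus $Y_{t_i}=a_i+\zeta^2_{t_i}$.

The first lemma shows that a positive sign at one fine level determines the
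motion at level $0$, whatever the signs at the coarser levels.

\begin{lemma}\label{amp}
Suppose that $s_n=1$ and $P_{n+1}(-N/4)\le p$. Suppose also that $c_k\ge3/4$ and
$\PP(E_k^c)\le p/2$ for $0\le k\le n$. Then $P_0(3N/4)\le p$.
\end{lemma}

\begin{proof}
We prove, for $k\le n$, the implication
\begin{equation}\label{imp}
P_{k+1}\big(N/4-s_kN/2\big)\le p\quad\Longrightarrow\quad P_k(3N/4)\le p .
\end{equation}
Its hypothesis holds for $k=n$. Since $N/4-s_kN/2\le3N/4$ for every $k$, the
lemma then follows by downward induction.

\medskip
\textbf{Step 1:} the number of failures.
Say that the $i$th sub-block \emph{fails} if
$|Y_{t_{2i-2}}-a_{2i-2}|\le\tau_{k+1}/8$ and
\[
X_{t_{2i-1}}-X_{t_{2i-2}}<(N/4-s_kN/2)r_{k+1}=(2\eta-s_k\kappa)r_k .
\]
By the Markov property, this event has conditional probability at most $p$ given
the past at time $t_{2i-2}$. Two or more failures therefore occur with
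probability at most $N^2p^2/2=p/2$. It remains to show that
$X_{\tau_k}-x\ge3Nr_k/4$ on $E_k$ whenever there is at most one failure.

From now on we work on $E_k$. The clock error is at most
$\delta_0r_k\le\tau_{k+1}/8$. By (B2), no drift acts on $[0,t_0]$ or on
$[t_{2N},\tau_k]$, and on $[t_{i-1},t_i]$ only the part of $b$ over
$[a_{i-1},a_i]$ acts. By (B1) and \eqref{N}, every sub-block, failing or not,
satisfies
\begin{equation}\label{worst}
X_{t_{2i-1}}-X_{t_{2i-2}}\ge-4NAr_{k+1}-2\delta_0r_k\ge-r_k .
\end{equation}

\textbf{Step 2:} the action of a gate.
We claim that, for $w\in z_{k,i}+2\Z$,
\begin{equation}\label{gate}
X_{t_{2i-1}}/r_k\ge w+\eta\quad\Longrightarrow\quad X_{t_{2i}}/r_k\ge w+1-\eta .
\end{equation}
On $[t_{2i-1},t_{2i}]$, the quantity $X/r_k-w$ solves
$\dot\xi=\pi^{-1}\Gamma(t)\sin\pi\xi$ up to an additive error of size at most
$2\delta_0$ in the integral equation. Here
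\[
\Gamma(t)=\frac{c_kA}{\ell_k}\,\chi\Big(\frac{t-t_{2i-1}+\zeta^2_t}{\ell_k}\Big)\ge0 .
\]
Since $\|\chi'\|_\infty\delta_0r_k/\ell_k\le1/4$, the integral $S$ of $\Gamma$
over this interval lies in $[A/2,2A]$. The unperturbed flow is order preserving,
and on $(0,1)$ it multiplies $\tan(\pi\xi/2)$ by $e^S\ge\eta^{-2}$. Now
\[
\eta^{-2}\tan\frac{\pi\eta}2\ge\frac\pi{2\eta}\ge\frac4{\pi\eta}\ge\cot\frac{\pi\eta}4 ,
\]
so this flow maps $[\eta,\infty)$ into $[1-\eta/2,\infty)$. By Gr\"onwall's
inequality and \eqref{delta}, the error changes the final value by at most
$2\delta_0e^{2A}\le\eta/2$. This proves \eqref{gate}.

\medskip
\textbf{Step 3:} the total displacement.
Let $w_0$ be the odd integer with $w_0\le x/r_k<w_0+2$. Put
$w_i=w_{i-1}-s_k\kappa-1$ if the $i$th sub-block fails, and
$w_i=w_{i-1}-s_k\kappa+1$ otherwise. Then $w_{i-1}-s_k\kappa\in z_{k,i}+2\Z$.
We show by induction that
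\[
X_{t_{2i}}/r_k\ge w_i-\eta .
\]
For $i=0$ this follows from $\delta_0\le\eta$. Assume it for $i-1$. If the $i$th
sub-block does not fail, then $X_{t_{2i-1}}/r_k\ge(w_{i-1}-s_k\kappa)+\eta$. If it
fails, \eqref{worst} gives
\[
X_{t_{2i-1}}/r_k\ge w_{i-1}-\eta-1\ge(w_{i-1}-s_k\kappa-2)+\eta .
\]
In both cases \eqref{gate} completes the induction. With at most one failure,
$w_N\ge w_0+N-2-N\kappa$. Hence
\[
(X_{\tau_k}-x)/r_k\ge N-4-N\kappa-\eta-2\delta_0\ge N-5\ge3N/4 ,
\]
which proves \eqref{imp}.
\end{proof}

The second lemma shows that levels with zero sign produce little displacement.
It requires no lower bound on the amplitudes.

\begin{lemma}\label{neutral}
Let $\zeta^2=0$, let $\zeta^1$ be symmetric, and let $\PP(E_k^c)\le p/2$. If
$c_ls_l=0$ for all $l\ge k$, then $P_k(-N/8-1)\le p$.
\end{lemma}

\begin{proof}
By (B2), only gates of level at least $k$ act during $[0,\tau_k]$. Since $\lambda$
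is an integer, the drift is then odd about each point of $r_k\Z$. Let $D(t,x')$
be the integral of the drift over $[t,\tau_k]$ along the solution which is at
$x'$ at time $t$. By symmetry, $\E D(t,x')=0$ for $x'\in r_k\Z$. The flow is
order preserving, so comparison with the two neighbouring lattice points gives
\[
|\E D(t,x')|\le r_k\qquad\text{for all }t\text{ and }x'.
\]
Let $D=D(0,x)$, and consider the martingale $M_i=\E[D\mid\mathcal F_{t_{2i}}]$,
$0\le i\le N$, where $(\mathcal F_t)$ is the filtration of $\zeta$. We have
$|M_0|\le r_k$ and $M_N=D$. By the Markov property and (B1),
\[
|M_i-M_{i-1}|\le4NAr_{k+1}+Ar_k/\pi+2r_k\le Ar_k .
\]
The Azuma--Hoeffding inequality and \eqref{N} give $\PP(|D|>Nr_k/8)\le p/2$.
Finally, $X_{\tau_k}-x=D+\zeta^1_{\tau_k}$, and $|\zeta^1_{\tau_k}|\le r_k$ on $E_k$.
\end{proof}

The last lemma provides compactness. It is a version of the estimate of
\cite{S2}, and we prove it by doubling variables as in \cite{IL}.

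\begin{lemma}\label{holder}
Let $\mu=0$, $f=0$, $\theta_0\in C_c^\infty$ and
$\nu(\mathrm dy)\ge c|y|^{-d-\alpha}1_{|y|\le1}\mathrm dy$. Let $u$ be bounded and
satisfy \eqref{crit}. Then there are $\gamma,H>0$, independent of $\ep$, with
$|\theta^\ep(t,x)-\theta^\ep(t,x')|\le H|x-x'|^\gamma$. Moreover, the family
$\theta^\ep$ is equicontinuous in $(t,x)$.
\end{lemma}

\begin{proof}
Write $\theta=\theta^\ep$. Fix $R\ge1$ with $(d/R)(2R+1)^{1/2}\le1/2$, and let
$\gamma\le1/2$. Take $H$ so large that the asserted bound holds for $t=0$, and
for all $t$ when $|x-x'|\ge1/R$. Put
\[
M(t)=\sup_{x,x'}\big(\theta(t,x)-\theta(t,x')-H|x-x'|^\gamma\big)\ge0 .
\]
If $M(t)>0$, the supremum is attained at a pair with $0<r:=|x-x'|<1/R$. The
function $w(y)=\theta(t,x+y)-\theta(t,x'+y)$ is then maximal at $0$, and
$w(0)=M+Hr^\gamma$. Also $\nabla\theta(t,x)=\nabla\theta(t,x')$, and this vector
has length $H\gamma r^{\gamma-1}$.

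The sets $B_{Rr}(x)\setminus B_{Rr}(x')$ and $B_{Rr}(x')\setminus B_{Rr}(x)$ have
the same measure, at most $(d/R)|B_{Rr}|$. Their points are within $(2R+1)r$ of
each other. The mean of $w$ over $B_{Rr}$ is therefore at most
\[
(d/R)\big(M+H(2R+1)^\gamma r^\gamma\big)\le w(0)/2 .
\]
It follows that $\LL w(0)\ge c'r^{-\alpha}w(0)$, with $c'>0$ independent of
$\gamma$ and $H$. Since $\Delta w(0)\le0$, we obtain
$M'(t)\le(U\gamma-c')Hr^{\gamma-\alpha}$. Choosing $\gamma\le c'/U$ gives
$M\equiv0$. Equicontinuity in time follows from this bound and \eqref{FK},
because $u$ is bounded and $Z$ is stochastically continuous.
\end{proof}

\subsection{Nonuniqueness of the vanishing viscosity solution}

Separate the jumps of $Z$ at size $r$. Symmetry, Doob's inequality and \eqref{up}
give $\PP(\sup_{t'\le t}|Z_{t'}|>r)\le C_0tr^{-\alpha}$ for $r\le1$. Since
$\tau_k=r_k^\alpha$, every sufficiently small $T$ satisfies
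\begin{equation}\label{noise}
\PP\Big(\sup_{t\le\tau_k}|Z_{Tt}|>\delta_0r_k/2\Big)
\le C_0T(\delta_0/2)^{-\alpha}\le p/4\qquad\text{for all }k\ge0 .
\end{equation}
Fix such a $T$. Take $c_k\equiv1$, with signs $s$ to be chosen, and put
\[
u(t,x)=-T^{-1}\,b^{1,s}(1-t/T,x_1)\,e_1 .
\]
This drift is bounded and smooth in $x$, and it satisfies \eqref{crit} by (B3).
Mollification replaces the amplitudes by
\[
c_k^\ep=\int\phi(z)\cos(\pi\ep z_1/r_k)\dd z .
\]
We have $|c_k^\ep|\le\min\{1,Cr_k/\ep\}$, and $c^\ep_k\to1$ as $\ep\to0$ for each
$k$. In particular, $b^{c^\ep,s}$ is Lipschitz in $x$ with a constant $C_1/\ep$
independent of $s$. Consider the characteristic \eqref{char} with $v=u_\ep$ and
$t=T$. After rescaling time by $T$, its first coordinate is the process $X$ of
\eqref{XY} with
\[
b=b^{c^\ep,s},\qquad y=0,\qquad\zeta^2=0,\qquad
\zeta^1_t=Z^1_{Tt}+\sqrt{2\ep}\,W^1_{Tt}.
\]

We now choose levels $n_j$ and viscosities $\ep_j$ alternately, starting with
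$n_1=1$. Given $n_j$, take $\ep_j<1/j$ so small that $c_k^{\ep_j}\ge3/4$ and
$\PP(E_k^c)\le p/2$ for all $k\le n_j+1$. This is possible by \eqref{noise}.
Then take $n_{j+1}>n_j+1$ so large that
\begin{equation}\label{tail}
e^{C_1/\ep_j}\sum_{l\ge n_{j+1}}N^{l+1}Ar_l\le r_{n_j+1},
\end{equation}
which is possible because $\lambda>N$. These choices do not depend on $s$. Set
$s_{n_j}=(-1)^j$, and $s_k=0$ for all other $k$.

Let $j$ be even, $\ep=\ep_j$ and $k=n_j+1$. If the amplitudes of levels
$l\ge n_{j+1}$ are replaced by zero, Lemma \ref{neutral} applies at level $k$.
By (B1), \eqref{tail} and Gr\"onwall's inequality, this replacement changes
$X_{\tau_k}$ by at most $r_k$. For the actual drift we thus have
\[
P_k(-N/4)\le P_k(-N/8-2)\le p .
\]
Lemma \ref{amp} with $n=n_j$ now gives $\PP(X_1\ge x_1+3N/4)\ge1-p$. For odd $j$,
the same argument applies to $-X$ by (B4), and it gives
$\PP(X_1\le x_1-3N/4)\ge1-p$.

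Choose $R$ such that, for all $|x|\le1$ and $\ep\le1$, the $d$-dimensional
characteristic ends in $B_R$ with probability at least $1-p$. Choose
$\theta_0\in C_c^\infty$ with $|\theta_0|\le1$ and
$\theta_0(x)=\operatorname{sgn}x_1$ on $\{|x_1|\ge1,\ |x|\le R+1\}$. For large
$j$, formula \eqref{FK} yields
\[
(-1)^j\,\theta^{\ep_j}(T,x)\ge1-4p\ge\tfrac12,\qquad|x|\le1 .
\]
This proves the first assertion of Theorem \ref{thm3}.

By \eqref{FK} and Gr\"onwall's inequality, $\theta^\ep(T,0)$ is continuous in
$\ep>0$. Each value in $(-1/2,1/2)$ is therefore attained along some sequence
$\ep\to0$. Under the lower bound on $\nu$, Lemma \ref{holder} gives a subsequence
converging to a vanishing viscosity solution, H\"older continuous in $x$, with
that value at $(T,0)$. \qed

\subsection{Nonuniqueness in law}

Keep $T$ as in \eqref{noise}, and let $b=b^{1,s}$ with $s_k=(-1)^k$. Define
\[
V(x)=T^{-1}\big(b(x_2,x_1),1,0,\dots,0\big)\quad\text{if }d\ge2,\qquad
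V(t,x)=T^{-1}b(t/T,x)\quad\text{if }d=1 .
\]
The required regularity follows from (B1) and (B3). After rescaling time by $T$,
the stochastic equation reduces to \eqref{XY} with $x=y=0$. The noise is
$\zeta_t=(Z^1_{Tt},Z^2_{Tt})$ if $d\ge2$, and $\zeta_t=(Z_{Tt},0)$ if $d=1$. Any
remaining coordinates are those of $Z$. By \eqref{noise}, $\PP(E_k^c)\le p/2$ for
every $k$.

Let $b^n$ have the same signs as $b$, with amplitudes $c_k=1_{k\le n}$, and let
$X^n$ be the corresponding solution of \eqref{XY}. In the definition of
$P_{n+1}$, on the event $E_{n+1}$, property (B2) keeps the clock in a region where
$b^n=0$. Hence $P_{n+1}(-N/4)\le p$. Lemma \ref{amp} does not use symmetry of the
noise, so by (B4) it applies to $X^n$ for even $n$ and to $-X^n$ for odd $n$.
Thus
\begin{equation}\label{split}
\PP\big((-1)^nX^n_1\ge3N/4\big)\ge1-p .
\end{equation}

Fix a path of $\zeta$. The functions $D^n=X^n-\zeta^1$ are uniformly Lipschitz on
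$[0,1]$. For each $y$, the function $b(y,\cdot)$ is continuous and equals
$b^n(y,\cdot)$ for large $n$. By dominated convergence, every uniform limit point
of $(D^n)$ solves the scalar equation
\[
D_t=\int_0^tb(Y_{t'},D_{t'}+\zeta^1_{t'})\dd t' .
\]
The maximum of two solutions is a solution, since at almost every time its
derivative equals that of a solution attaining the maximum. By dominated
convergence, the same is true of a countable supremum. The set of limit points
is compact, hence separable, and its pointwise supremum is $\limsup_nD^n$. So
$\limsup_nD^n$ is a solution, and likewise $\liminf_nD^n$.

Therefore $\overline X=\limsup_nX^n$ and $\underline X=\liminf_nX^n$ both solve
\eqref{XY} with drift $b$. They are adapted to the noise, because each $X^n$ is.
Fatou's lemma and \eqref{split} give
\[
\PP(\overline X_1\ge3N/4)\ge1-p,\qquad\PP(\underline X_1\le-3N/4)\ge1-p .
\]
Since $p<1/2$, their laws differ. This proves Theorem \ref{thm4}. \qed

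\begin{thebibliography}{99}
\bibitem{AV} S. Armstrong and V. Vicol, Anomalous diffusion by fractal
homogenization, arXiv:2305.05048.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and
Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{CMP} P.-\'E. Chaudru de Raynal, S. Menozzi and E. Priola, Schauder
estimates for drifted fractional operators in the supercritical case,
J. Funct. Anal. 278 (2020), 108425.
\bibitem{CZ} Z.-Q. Chen and X. Zhang, Harnack inequalities for nonlocal operators
with supercritical drifts and their applications, arXiv:2511.13012.
\bibitem{CZZ} Z.-Q. Chen, X. Zhang and G. Zhao, Supercritical SDEs driven by
multiplicative stable-like L\'evy processes, Trans. Amer. Math. Soc. 374 (2021),
7621--7655.
\bibitem{CCS} M. Colombo, G. Crippa and M. Sorella, Anomalous dissipation and lack
of selection in the Obukhov--Corrsin theory of scalar turbulence,
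arXiv:2207.06833.
\bibitem{DJZ} H. Dong, T. Jin and H. Zhang, Dini and Schauder estimates for
nonlocal fully nonlinear parabolic equations with drifts, Anal. PDE 11 (2018),
1487--1534.
\bibitem{HR} E. Hess-Childs and K. Rowan, Sharp pathwise nonuniqueness for
additive SDEs, arXiv:2604.23883.
\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear
second-order elliptic partial differential equations, J. Differential Equations
83 (1990), 26--78.
\bibitem{LZ} Y. Li and G. Zhao, On the Schauder estimates for non-local equations
with drift: the supercritical case, arXiv:2608.09051.
\bibitem{N} N. Nadirashvili, Nonuniqueness in the martingale problem and the
Dirichlet problem for uniformly elliptic operators, Ann. Scuola Norm. Sup. Pisa
24 (1997), 537--549.
\bibitem{vN} J. von Neumann, Probabilistic logics and the synthesis of reliable
organisms from unreliable components, in \emph{Automata Studies}, Princeton
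University Press, 1956, 43--98.
\bibitem{S1} L. Silvestre, On the differentiability of the solution to an equation
with drift and fractional diffusion, Indiana Univ. Math. J. 61 (2012), 557--584.
\bibitem{S2} L. Silvestre, H\"older estimates for advection fractional-diffusion
equations, Ann. Sc. Norm. Super. Pisa Cl. Sci. 11 (2012), 843--855.
\bibitem{SVZ} L. Silvestre, V. Vicol and A. Zlato\v s, On the loss of continuity
for super-critical drift-diffusion equations, Arch. Ration. Mech. Anal. 207
(2013), 845--877.
\bibitem{TTW} H. Tanaka, M. Tsuchiya and S. Watanabe, Perturbation of drift-type
for L\'evy processes, J. Math. Kyoto Univ. 14 (1974), 73--92.
\bibitem{WZ} H. Wang and Z. Zhang, A frequency localized maximum principle applied
to the 2D quasi-geostrophic equation, Comm. Math. Phys. 301 (2011), 105--129.
\bibitem{XY} L. Xue and Z. Ye, On the differentiability issue of the
drift-diffusion equation with nonlocal L\'evy-type diffusion, arXiv:1601.03123.
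\bibitem{Z} G. Zhao, Weak uniqueness for SDEs driven by supercritical stable
processes with H\"older drifts, Proc. Amer. Math. Soc. 147 (2019), 849--860;
arXiv:1711.05005.
\end{thebibliography}

\end{document}
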